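\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{conj}{Conjecture}

\newcommand{\mC}{\mathbb C}
\newcommand{\mK}{\mathbb K}
\newcommand{\mN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\laa}{\mathfrak a}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Deformed harmonics in several sets of variables]{Deformed harmonic polynomials in several sets of variables: the Bergeron--Borie--Thi\'ery conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The differential equations defining the diagonal harmonics of the reflection group $G(m,n)$ have a non-commutative deformation coming from the rational Steenrod algebra. Bergeron, Borie and Thi\'ery conjectured that a generic deformation does not change the graded module of solutions. We disprove the conjecture for every $m$, in particular for the symmetric groups. We also show that, for large $m$, it fails already in two sets of variables.
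\end{abstract}

\maketitle

\section{Introduction}

A polynomial $P$ in the variables $x_1,\ldots,x_n$ can always be written as
$$P=H+p_1Q_1+\cdots+p_nQ_n,$$
where $p_k=x_1^k+\cdots+x_n^k$ and $H$ is harmonic, that is, killed by all the operators $p_k(\partial)$. The harmonic polynomials form a graded version of the regular representation of the symmetric group $\fS_n$.

The power sums are the values at $q=0$ of the operators
$$\sum_{j=1}^n x_j^k\,(1+q\,x_j\partial_{x_j}),$$
which do not commute for $q\neq0$. At $q=1$ they generate the rational Steenrod algebra, and Wood \cite{W} conjectured that the corresponding harmonics still form the regular representation. Hivert and Thi\'ery \cite{HT} extended the conjecture to generic $q$, and partial results were obtained in \cite{BGW,DM}. Recently, Dotsenko \cite{D} proved Wood's conjecture, together with a deformed version in which every variable has its own parameter.

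The same question makes sense for diagonal harmonics. Let $\cP$ be the space of polynomials in $n$ vector variables $x_j=(x_{1j},\ldots,x_{\ell j})$, that is, in $\ell$ sets of $n$ variables. Let $W=G(m,n)$ be the group which permutes the vectors $x_j$ and multiplies them by $m$-th roots of unity. Put $E_j=\sum_i x_{ij}\partial_{x_{ij}}$ and, for $d\in\mN_0^\ell$,
$$P_{q,d}=\sum_{j=1}^n x_j^d\,(1+qE_j),\qquad D_{q,d}=\sum_{j=1}^n(1+qE_j)\,\partial_{x_j}^d .$$
Denote by $\cH_q$ the common kernel of those $D_{q,d}$ for which $|d|$ is a positive multiple of $m$. It is a module over $GL(\ell)\times W$, so in particular an $\mN_0^\ell$-graded $W$-module. The space $\cH_0$ is the usual space of diagonal harmonics of $W$. In 2010, F.~Bergeron, N.~Borie and N.~M.~Thi\'ery proposed the following statement.

\begin{conj}[{\cite[Conjecture 1.1]{BBT}}]
If $q$ is an indeterminate, then $\cH_q$ and $\cH_0$ are isomorphic graded $W$-modules for all $m$, $n$ and $\ell$.
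\end{conj}

They verified it for all $\ell$ when $W=\fS_n$, $n\leq4$, and when $W=G(m,2)$, $m\leq5$. For $\ell=1$, sorting the exponents modulo $m$ reduces it to the multiparameter problem treated in \cite{D}.

The aim of this paper is to show that the conjecture is false for every $m$. Our main result covers numerical values of $q$ as well, including Wood's value $q=1$.

\begin{thm}\label{t_main}
For each $m\geq1$ there is a number $n_0(m)$ with the following property. If $n\geq n_0(m)$ and $\ell\geq n$, then some irreducible $GL(\ell)\times W$-module occurs in $\cH_0$ but does not occur in $\cH_q$ for any $q\notin\{0,-1/m\}$. In particular, for an indeterminate $q$,
$$\dim\cH_q<\dim\cH_0 .$$
For the symmetric groups, one can take $n_0(1)=50\,000$.
\end{thm}

There are much smaller counterexamples when $m>1$. For the hyperoctahedral group $G(2,16)$ and $\ell\geq8$, the conjecture fails in degree $39$, see Theorem \ref{t_B}. For $G(m,30)$ with $m$ large, it fails for every $\ell\geq2$, see Theorem \ref{t_two}. So $\ell=1$ is the only number of sets of variables for which it can hold for all the groups $G(m,n)$.

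The method has features in common with the proof of the monogenic Fischer decomposition by L\'avi\v cka and Sou\v cek \cite{LS}. They compare a non-commuting system (Dirac operators) with a commuting one (Laplace operators) without solving the equations. The Fischer product turns kernels into quotients, Howe duality and Pieri's rule reduce the comparison to multiplicities, and the odd generators split off as a finite exterior factor. We make the same kind of comparison, but here the multiplicities disagree. The finiteness of the exterior factor allows us to detect this on an explicit ring of invariants in commuting variables.

Some ideas are borrowed. The exchange of commuting and anticommuting variables rests on \cite{BR,Ho}. For undeformed coinvariants, it was conjectured by Bergeron \cite{B} and proved by Lentfer \cite{L}. The description of undeformed harmonics as invariants of tuples of power series is close to \cite{FL,E}, and the determinant in Subsection \ref{ss_det} is modelled on those of Garsia and Haiman \cite{GH}. Localization on a symmetric power of a line, used in Section 5, is a standard device in the theory of chiral algebras \cite{BD}.

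Section 2 fixes the notation. In Section 3, we pass to anticommuting variables and give the first counterexample. Theorem \ref{t_main} is proved in Section 4. Section 5 deals with two sets of variables.

\section{Preliminaries and notations}

\subsection{The parameter}\label{ss_par}
Either $q\in\mC$ and the ground field is $\mK=\mC$, or $q$ is an indeterminate and $\mK=\mC(q)$.

Let $Q$ be the cokernel of a finite matrix over $\mC[q]$. The dimension of $Q/qQ$ is at least the rank of $Q$, and it is strictly bigger if and only if multiplication by $q$ is not injective on $Q$. This applies to each isotypic component of each homogeneous part of the quotients considered below. Hence no multiplicity for an indeterminate $q$ exceeds the corresponding multiplicity for $q=0$ (cf.\ \cite{HT,BBT}).

\subsection{Fischer product}\label{ss_fischer}
We use the bilinear form on $\cP$ for which distinct monomials are orthogonal and $\langle x^\alpha,x^\alpha\rangle=\alpha!$. The operators $P_{q,d}$ and $D_{q,d}$ are adjoint. So $\cH_q$ is, degree by degree, dual to
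$$\cC_q:=\cP\Big/\sum_d P_{q,d}\cP ,$$
where $|d|$ runs over the positive multiples of $m$. The adjoint of an element of $GL(\ell)\times W$ is its transpose, which is conjugate to it in this group. Therefore $\cH_q\simeq\cC_q$ as $GL(\ell)\times W$-modules.

\subsection{Schur functors and Howe duality}\label{ss_schur}
Tensor products and symmetric algebras of superspaces follow the rule of signs. The dual of a graded space is the graded dual. For a partition $\lambda$ of $D$, let $[\lambda]$ be the corresponding irreducible $\fS_D$-module, and put $S_\lambda(V)=V^{\otimes D}\otimes_{\fS_D}[\lambda]$. If $V$ is purely odd, this is the ordinary Schur functor of the conjugate partition applied to the underlying vector space. For superspaces $U$ and $V$, we have the Howe duality \cite{BR,Ho}
\begin{equation}\label{e_howe}
\Sym(U\otimes V)\simeq\bigoplus_\lambda S_\lambda(U)\otimes S_\lambda(V).
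\end{equation}

We need three standard facts about even spaces $U$ and $B$ of dimensions $r-1$ and $r$.
\begin{enumerate}
\item[(a)] The module $(\det U)^t$ occurs in $S_\alpha(U)\otimes S_\kappa(U)$ if and only if $\alpha_i+\kappa_{r-i}=t$ for $1\leq i<r$, and then it occurs once.
\item[(b)] If $\alpha_1\leq t$, then $S_\alpha(B^*)\simeq(\det B^*)^t\otimes S_{(t-\alpha_r,\ldots,t-\alpha_1)}(B)$.
\item[(c)] By Pieri's rule, $S_{(t,\kappa_1,\ldots,\kappa_{r-1})}(B)$ is a submodule of $\Sym^t(B)\otimes S_\kappa(B)$. By the same rule, a tensor product of $n$ symmetric powers contains only those $S_\lambda$ for which $\lambda$ has at most $n$ rows.
\end{enumerate}

\section{Harmonics in anticommuting variables}

\subsection{Multiplicities}
Let $V$ be a finite dimensional superspace and let $E$ be the degree operator on $\Sym(V)$. For $\varphi\in\Sym(V)$, put
\begin{equation}\label{e_L}
L_\varphi f:=\varphi\,(1+qE)f .
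\end{equation}
This operator acts on $\Sym(V)^{\otimes n}$ by the Leibniz rule. Let $\cC_q(V)$ be the quotient of $\Sym(V)^{\otimes n}$ by the images of all $L_\varphi$ with $\varphi\in\Sym^{mj}(V)$, $j\geq1$. For the even space $V=\mK^\ell$, this is the module $\cC_q\simeq\cH_q$.

\begin{lemma}\label{l_transfer}
There are numbers $c_q(\lambda,\rho)\in\mN_0$, independent of $V$, such that
$$\cC_q(V)\simeq\bigoplus_{\lambda,\rho}\big(S_\lambda(V)\otimes\rho\big)^{\oplus c_q(\lambda,\rho)}$$
naturally in $V$. Here $\rho$ runs over the irreducible $W$-modules and $\lambda$ over the partitions with at most $n$ rows.
\end{lemma}

\begin{proof}
The part of degree $D$ of $\Sym(V)^{\otimes n}$ is $V^{\otimes D}\otimes_{\fS_D}X$, where $X$ has a basis formed by the maps $\gamma:\{1,\ldots,D\}\to\{1,\ldots,n\}$. The map $\gamma$ tells to which tensor factor each of the $D$ vectors is sent.

In the same way, the part of degree $D$ of $\bigoplus_{j\geq1}\Sym^{mj}(V)\otimes\Sym(V)^{\otimes n}$ is $V^{\otimes D}\otimes_{\fS_D}Y$. A basis of $Y$ is formed by the maps $\gamma:\{1,\ldots,D\}\to\{0,\ldots,n\}$ for which $|\gamma^{-1}(0)|$ is a positive multiple of $m$. The map $\varphi\otimes f\mapsto L_\varphi f$ is induced by
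$$Y\to X,\qquad \gamma\mapsto\sum_{j=1}^n\big(1+q\,|\gamma^{-1}(j)|\big)\,\gamma_j,$$
where $\gamma_j$ is obtained from $\gamma$ by replacing the value $0$ with $j$. The cokernel of $Y\to X$ is an $\fS_D\times W$-module which does not depend on $V$. Its decomposition into irreducible modules gives the formula. The bound on the number of rows follows from (c).
\end{proof}

Thus $c_q(\lambda,\rho)$ is the multiplicity of $S_\lambda(\mK^\ell)\otimes\rho$ in $\cH_q$ whenever $\lambda$ has at most $\ell$ rows, and we may study it on any superspace $V$.

\subsection{The hyperoctahedral group}
For an odd space $V$, the algebra $\Sym(V)$ has finite dimension. This brings dual modules into play, and intertwining operators become harmonics. The next result shows the mechanism in its simplest form.

\begin{thm}\label{t_B}
Let $W=G(2,16)$ and $\ell\geq8$. Some irreducible $GL(\ell)\times W$-module of degree $39$ occurs in $\cH_0$ but does not occur in $\cH_q$ for any $q\notin\{0,-1\}$.
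\end{thm}

\begin{proof}
Let $V$ be purely odd of dimension $5$. Then $\Sym(V)$ is an exterior algebra $\Lambda=\Lambda^+\oplus\Lambda^-$, where
$$\Lambda^+=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4,\qquad \Lambda^-=\Lambda^1\oplus\Lambda^3\oplus\Lambda^5 .$$
The relevant operators $L_\varphi$, $\varphi\in\Lambda^2\oplus\Lambda^4$, are even and preserve both summands.

Let $\rho$ be the irreducible $W$-module induced from the character of $G(2,1)\times G(2,15)$ given by the product of the last $15$ signs. Its multiplicity space in $\Lambda^{\otimes16}$ is $\Lambda^+\otimes\Sym^{15}(\Lambda^-)$. Since $\Lambda^-$ is purely odd of dimension $16$, this space is
$$\Lambda^+\otimes(\Lambda^-)^*\otimes\det\Lambda^- .$$
The last factor has degree $40$ and weight $(8,8,8,8,8)$, and the nilpotent operators $L_\varphi$ kill it. Hence the multiplicity space of $\rho$ in degree $39$ of $\cC_q(V)$ is dual, up to the determinant, to the space of linear maps $T:\Lambda^+\to\Lambda^-$ which raise the degree by one and commute with all $L_\varphi$.

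Given such a map, put $\theta=T(1)\in V$. Since $\varphi=L_\varphi1$, we have $T(\varphi)=(1+q)\varphi\theta$ for $\varphi\in\Lambda^2\oplus\Lambda^4$. For $\varphi,\psi\in\Lambda^2$, the equation $TL_\varphi\psi=L_\varphi T\psi$ now reads
$$(1+2q)(1+q)\,\varphi\psi\theta=(1+3q)(1+q)\,\varphi\psi\theta .$$
If $q(1+q)\neq0$, this forces $\theta=0$, so $T=0$.

If $q=0$, multiplication by any $\theta\in V$ is a solution. In this case, the multiplicity space is the irreducible $GL(5)$-module of highest weight $(8,8,8,8,7)$. The conjugate partition $\lambda=(5^7,4)$ has $8$ rows. By Lemma \ref{l_transfer}, $c_0(\lambda,\rho)=1$, while $c_q(\lambda,\rho)=0$ for $q\notin\{0,-1\}$.
\end{proof}

For $m=1$, the group does not separate $\Lambda^+$ from $\Lambda^-$, and there are odd operators $L_\varphi$ too. We shall use a high power of a similar harmonic, on which the odd directions have only a bounded effect. To take powers, we need an algebra structure.

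\subsection{Harmonics as invariants}\label{ss_inv}
Let $A=\mK\oplus A_+$ be a positively graded supercommutative algebra with finite dimensional homogeneous parts. Define $L_\varphi$ by \eqref{e_L} and put
$$\cC_q(A,n):=A^{\otimes n}\Big/\sum_{\varphi\in A_+}L_\varphi A^{\otimes n}.$$
If $A=\bigoplus_{j\geq0}\Sym^{mj}(V)$, then $\cC_q(A,n)$ is the part of $\cC_q(V)$ fixed by the diagonal matrices of $W$.

Choose a homogeneous basis $\{b\}$ of $A$ containing $1$, and a number $r$. Let $\cO$ be the algebra of polynomial functions on $\mK^r\otimes A$. It is the free supercommutative algebra on coordinates $c_{i,b}$, $0\leq i<r$, where $c_{i,b}$ has the parity of $b$. We collect the coordinates in the even formal series
$$f_i=\sum_b c_{i,b}\,b,\qquad i=0,\ldots,r-1 .$$
We call $h\in\cO$ a \emph{$q$-invariant} if it is fixed by all the substitutions
$$f_i\mapsto f_i+\varepsilon L_\varphi f_i\quad(0\leq i<r),\qquad \varphi\in A_+ ,$$
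where $\varepsilon$ is an auxiliary parameter of the same parity as $\varphi$ and $\varepsilon^2=0$.

The functions of degree $n$ in the $f_i$ form the dual of $(\mK^r)^{\otimes n}\otimes_{\fS_n}A^{\otimes n}$. Therefore the $q$-invariants of degree $n$ form the dual of
\begin{equation}\label{e_inv}
(\mK^r)^{\otimes n}\otimes_{\fS_n}\cC_q(A,n).
\end{equation}
This identification respects the actions of $GL(r)$ and of the graded automorphisms of $A$.

\section{Harmonics which do not deform}

This section is devoted to Theorem \ref{t_main}. Let $e$ be the least common multiple of $2$ and $m$. Let $V$ be spanned by one even variable $y$ and by $2e$ odd variables $\theta_1,\ldots,\theta_{2e}$. Denote by $\Lambda$ the exterior algebra on the $\theta_i$, and put
$$A=\bigoplus_{j\geq0}\Sym^{mj}(V)\subset\mK[y]\otimes\Lambda .$$
We use the monomial basis of $A$ and the bidegree $(\deg_y,\deg_\theta)$. A monomial is even or odd according to its $\theta$-degree.

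Let $\cB$ be the finite set of even monomials $b\in A$ with $\deg_yb\leq m$. Put $r=|\cB|$, and let $\sigma$ be the sum of the bidegrees of the elements of $\cB$. We have $A=B\oplus N$, where $B$ is spanned by $\cB$ and $N$ by the remaining monomials. The parts of $B$ of $y$-degree $0$ and $m$ are
$$M=\Lambda^0\oplus\Lambda^e\oplus\Lambda^{2e}\qquad\text{and}\qquad Z=y^mM .$$

Consider the algebra $\cO$ for this $A$ and this $r$, and give $c_{i,b}$ the bidegree of $b$. For $t,p\in\mN_0$, let $\cO_{t,p}$ be the space of those $h\in\cO$ which
\begin{itemize}
\item are homogeneous of degree $t+p$ in $f_0$,
\item are multiplied by $(\det g)^t$ when $g\in GL(r-1)$ is applied to $f_1,\ldots,f_{r-1}$,
\item have bidegree $t\sigma-(tm,0)$.
\end{itemize}
Their total degree in the $f_i$ is $rt+p$.

\subsection{An undeformed harmonic}\label{ss_det}

\begin{lemma}\label{l_exist}
There is a number $p_0$, depending only on $m$, such that $\cO_{t,p}$ contains a non-zero $0$-invariant for all $t\geq0$ and $p\geq p_0$. For $m=1$, one can take $p_0=608$.
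\end{lemma}

\begin{proof}
Let $c=c_{0,1}$ be the constant term of $f_0$. For an even series $f$, denote by $[f]$ the column of its coefficients at the monomials of $\cB$. These coefficients are even, so we may define
$$\Delta:=c^r\det\big([y^m],[f_1/f_0],\ldots,[f_{r-1}/f_0]\big)\in\cO[c^{-1}].$$
For $q=0$, the substitutions of Subsection \ref{ss_inv} multiply all the $f_i$ by $1+\varepsilon\varphi$. They fix $c$ and the ratios $f_i/f_0$, hence also $\Delta$. Moreover, $\Delta$ has degree one in $f_0$, transforms by the determinant under $GL(r-1)$, and has bidegree $\sigma-(m,0)$.

Let $s$ be the number of odd monomials $b\in A$ with $\deg_yb\leq m$. Suppose that we set the $s$ corresponding coordinates $c_{0,b}$ equal to zero. Then, modulo $y^{m+1}$, the series $f_0$ involves only monomials of $\cB$. Multiplication by it acts on the columns $[f]$ by a triangular matrix with determinant $c^r$. So $\Delta$ becomes
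$$\Delta_0:=\det\big([y^mf_0],[f_1],\ldots,[f_{r-1}]\big),$$
which is a non-zero polynomial in even coordinates.

It follows that $\Delta-\Delta_0$ lies in an ideal generated by $s$ odd elements. Therefore $(\Delta-\Delta_0)^{s+1}=0$ and
$$\Delta^t=\sum_{j=0}^{\min(s,t)}\binom tj\Delta_0^{t-j}(\Delta-\Delta_0)^j .$$
Choose $s'$ with $c^{s'}\Delta\in\cO$ and put $p_0=ss'$. For $p\geq p_0$, the $0$-invariant $c^p\Delta^t$ belongs to $\cO_{t,p}$. It is non-zero because it specializes to $c^p\Delta_0^t$.

Let $m=1$. Then $r=s=16$, and the total degrees of the $15$ monomials of $\cB\setminus\{y\}$ add up to $39$. The coefficient of $b$ in $f_i/f_0$ has a pole of order at most $1+\deg b$ in $c$. Hence we can take $s'=15+39-16=38$, which gives $p_0=608$.
\end{proof}

\subsection{Separation of variables}
To exclude deformed harmonics, we use only the operators
$$\laa:=\{L_\varphi\mid\varphi\in\Lambda^e\oplus\Lambda^{2e}\}.$$
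They are even and nilpotent, and they preserve the $y$-degree. In particular, they preserve $B$, $N$, $M$ and $Z$. They act by derivations on
$$\cS:=\Sym\big(A^*\oplus B\oplus(B\otimes N^*)\big).$$
In $\cS$, we give a dual basis vector $b^*$ the bidegree of the monomial $b$, and a basis vector $b\in\cB$ the opposite of its usual bidegree. With this convention, $\laa$ strictly lowers the $\theta$-degree.

\begin{lemma}\label{l_sep}
If $\cO_{t,p}$ contains a non-zero $q$-invariant, then $\cS$ contains a non-zero element killed by $\laa$ which has degree $t+p$ in the summand $A^*$, degree $t$ in the summand $B$, and bidegree $(-tm,0)$.
\end{lemma}

\begin{proof}
With $U=\mK^{r-1}$, we have
$$\cO=\Sym(A^*)\otimes\Sym(U\otimes B^*)\otimes\Sym(U\otimes N^*).$$
By \eqref{e_howe} and (a), the multiplicity space of $(\det U)^t$ in the product of the last two factors is
$$\bigoplus_\kappa S_{(t-\kappa_{r-1},\ldots,t-\kappa_1,0)}(B^*)\otimes S_\kappa(N^*),$$
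where $\kappa$ has at most $r-1$ rows and $\kappa_1\leq t$. By (b), this equals
$$(\det B^*)^t\otimes\bigoplus_\kappa S_{(t,\kappa_1,\ldots,\kappa_{r-1})}(B)\otimes S_\kappa(N^*).$$
By (c) and \eqref{e_howe}, the latter embeds in
$$(\det B^*)^t\otimes\Sym^t(B)\otimes\Sym(B\otimes N^*).$$
All these maps commute with $\laa$ and preserve the bidegree. The line $(\det B^*)^t$ is killed by $\laa$ and has bidegree $t\sigma$. Removing it, we get the claim.
\end{proof}

\subsection{Invariants in commuting variables}
The subalgebra $\Sym(M^*\oplus Z)$ of $\cS$ is the algebra of polynomial functions of $v\in M$ and $w\in Z^*$. For $q=0$, the function $\langle w,y^mv\rangle$ is an invariant which is linear in both arguments. The next lemma shows that after the deformation even its powers are far from every invariant.

\begin{lemma}\label{l_core}
Let $q(1+mq)\neq0$. Suppose that $g\in\Sym^a(M^*)\otimes\Sym^{a'}(Z)$ is non-zero, is killed by $\laa$ and has $\theta$-degree $-de$. Then $a\geq2(a'-d)$.
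\end{lemma}

\begin{proof}
Identify $\Lambda^{2e}$ with $\mK$. Identify $Z^*$ with $M$ so that $\langle w,y^mz\rangle$ is the top component of $wz$. Write
$$v=v_0+v_1+v_2,\qquad w=w_0+w_1+w_2,\qquad\varphi=\varphi_1+\varphi_2,$$
where the index $j$ marks the component in $\Lambda^{je}$. Since $e$ is even, all these elements commute. The coordinates of $v_j$ have $\theta$-degree $je$, and those of $w_j$ have $\theta$-degree $(j-2)e$.

Put $\alpha=1+eq$, $\beta=1+mq$ and $\gamma=1+(m+e)q$. The operator $L_\varphi$ defines the following vector field $\delta$ on $M\oplus Z^*$:
\begin{align*}
\delta v_0&=0,&\delta v_1&=\varphi_1v_0,&\delta v_2&=\alpha\varphi_1v_1+\varphi_2v_0,\\
\delta w_0&=0,&\delta w_1&=-\gamma\varphi_1w_0,&\delta w_2&=-\beta(\varphi_1w_1+\varphi_2w_0).
\end{align*}
We restrict everything to the invariant hyperplane $v_0=1$. As $g$ is homogeneous in $v$, it stays non-zero. On this hyperplane, put
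\begin{align*}
J&=w_1+\gamma w_0v_1,\\
I&=w_2+\beta(v_1w_1+w_0v_2)+\tfrac12\beta mq\,w_0v_1^2 .
\end{align*}
Then $\delta J=0$ and $\delta I=\beta(\alpha-\gamma+mq)\,w_0\varphi_1v_1=0$.

Now $v_1,v_2,w_0,J,I$ form a system of polynomial coordinates. Taking first $\varphi=\varphi_2$ and then $\varphi=\varphi_1$, we see that in these coordinates $g$ depends neither on $v_2$ nor on $v_1$. So $g$ is a polynomial in $w_0$, $J$ and $I$.

These functions are linear in $w$ and have $\theta$-degrees $-2e$, $-e$ and $0$. If a monomial of $g$ has degrees $i$, $j$, $k$ in them, then $2i+j=d$ and $i+j+k=a'$. Hence $k\geq a'-d$.

We may assume that $a'>d$. Then $I^{a'-d}$ divides $g$. The quadratic form $v_1^2$ on $\Lambda^e$ is non-zero and $\beta mq\neq0$. So, in the original coordinates, $I$ has degree $2$ in $v$. Since $g$ has degree at most $a$ in $v$, the inequality follows.
\end{proof}

\subsection{A proof of Theorem \ref{t_main}}
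It remains to bound the contribution of the other generators of $\cS$. Define the \emph{height} of the generators
$$b^*\in A^*,\qquad b\in B,\qquad b\otimes b'^*\in B\otimes N^*,$$
where $b$ and $b'$ are monomials, to be
$$\deg_yb,\qquad m-\deg_yb,\qquad\deg_yb'-\deg_yb,$$
respectively. Here $\deg_y$ is the usual degree of a monomial of $A$.

Every even monomial of $N$ has $y$-degree bigger than $m$. Consequently, all the even generators have non-negative height, and those of height zero form a basis of $M^*\oplus Z$. Only finitely many odd generators have height at most zero. Denote their number by $k$, and put $C=(m+1)k$.

\begin{lemma}\label{l_vanish}
If $q(1+mq)\neq0$ and $t>p+6C$, then $\cO_{t,p}$ contains no non-zero $q$-invariant.
\end{lemma}

\begin{proof}
Otherwise, let $h\in\cS$ be the element given by Lemma \ref{l_sep}. Write
$$\cS=\Sym(M^*\oplus Z)\otimes\cF,$$
where $\cF$ is generated by all the remaining generators. The operators of $\laa$ preserve the parity, the height and the three summands defining $\cS$. So both factors are stable under $\laa$. Expand $h=\sum_ig_i\otimes F_i$ with distinct monomials $F_i\in\cF$ and with $g_i\neq0$.

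The element $h$ has degree $t$ in $B$ and $y$-degree $-tm$. Hence it has total height zero, and so has each $F_i$. A generator of $\cF$ of height at most zero is odd, so it occurs in $F_i$ at most once, and its height is at least $-m$. Thus $F_i$ has at most $k$ such factors and at most $mk$ factors of positive height. Altogether, it has at most $C$ factors, each of $\theta$-degree at most $2e$.

It follows that $g_i\in\Sym^a(M^*)\otimes\Sym^{a'}(Z)$ and that $g_i$ has $\theta$-degree $-de$, where
$$a\leq t+p,\qquad a'\geq t-C,\qquad d\leq2C .$$

Choose $i$ for which the $\theta$-degree of $F_i$ is maximal. Any $L\in\laa$ strictly lowers the $\theta$-degree, so the coefficient of $F_i$ in $Lh$ is $Lg_i$. Hence $g_i$ is killed by $\laa$, and Lemma \ref{l_core} gives
$$t+p\geq2(t-C-2C).$$
This contradicts the assumption on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Write $n=rt+p$ with $p_0\leq p<p_0+r$. For all sufficiently large $n$, we have $t>p+6C$.

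By \eqref{e_inv} and Lemma \ref{l_transfer}, the space of $q$-invariants in $\cO_{t,p}$ has dimension
$$\sum_{\lambda,\rho}k_{\lambda,\rho}\,c_q(\lambda,\rho),$$
where the numbers $k_{\lambda,\rho}\in\mN_0$ do not depend on $q$. By Lemma \ref{l_exist}, there is a pair $(\lambda,\rho)$ with $k_{\lambda,\rho}>0$ and $c_0(\lambda,\rho)>0$. By Lemma \ref{l_vanish}, this pair satisfies $c_q(\lambda,\rho)=0$ for all $q\notin\{0,-1/m\}$.

The partition $\lambda$ has at most $n\leq\ell$ rows. So $S_\lambda(\mK^\ell)\otimes\rho$ is an irreducible module which occurs in $\cH_0$ and not in $\cH_q$. For an indeterminate $q$, the inequality of dimensions follows from Subsection \ref{ss_par}.

Finally, let $m=1$. In each $y$-degree, there are $8$ even and $8$ odd monomials. Hence $k=8+8\cdot8+8\cdot16=200$ and $C=400$. Moreover, $r=16$ and $p\leq623$. For $n\geq50\,000$, we get $t>3086>623+2400$, as required.
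\end{proof}

\section{Two sets of variables}

Anticommuting variables correspond to partitions with many rows, so the preceding method needs many sets of variables. We now use a different algebra $A$ to reach $\ell=2$.

\begin{thm}\label{t_two}
Let $q$ be an indeterminate. For all sufficiently large $m$, for $W=G(m,30)$ and for every $\ell\geq2$, we have $\dim\cH_q<\dim\cH_0$.
\end{thm}

We start with the algebra of nine coordinate axes,
$$A'=\mK[t_1,\ldots,t_9]/(t_at_{a'}\mid a\neq a').$$

\begin{lemma}\label{l_axes}
The part of multidegree $(3,\ldots,3)$ of $\cC_q(A',30)$ has a smaller dimension for an indeterminate $q$ than for $q=0$.
\end{lemma}

\begin{proof}
Apply Subsection \ref{ss_inv} with $r=3$. The triple $f=(f_0,f_1,f_2)$ amounts to nine formal arcs $f^{(a)}(t)$ in $\mK^3$ with a common origin $f(0)$. Consider the polynomials $h\in\cO$ which have degree $30$ in $f$ and multidegree $(3,\ldots,3)$, are invariant under $SL(3)$, and are alternating in the nine arcs. By \eqref{e_inv} and Subsection \ref{ss_par}, it is enough to show that there is a non-zero $0$-invariant among them, but no non-zero $q$-invariant for $q\neq0$.

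\smallskip
(i) Let $q=0$. Choose a linear form $l$ on $\mK^3$ with $l(f(0))\neq0$. Let $R$ be the local ring of the projective plane at the point $[f(0)]$, taken modulo the fourth power of its maximal ideal. The map
$$F\mapsto l(f(0))^3\,F/l^3$$
is an isomorphism from the ten-dimensional space of cubic forms onto $R$. On $R$, we have ten linear functionals: the value at $[f(0)]$, and the coefficient of $t^3$ along each of the nine arcs. Let $h$ be the determinant of their values on the images of the cubic monomials.

A change of $l$ multiplies the isomorphism by an element of $R$ with constant term $1$. So $h$ does not depend on $l$. As its only possible denominator is a power of $l(f(0))$, it is a polynomial. It has the required degrees and symmetries. It depends only on $f(0)$ and on the arcs in the projective plane, so it is a $0$-invariant.

To see that $h\neq0$, use affine coordinates centred at $[f(0)]$. Take $G=G_1+G_2+G_3$ with $G_j$ homogeneous of degree $j$. Along the arc $\xi_1t+\xi_2t^2+\xi_3t^3$, its coefficient of $t^3$ is
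$$G_1(\xi_3)+2G_2(\xi_1,\xi_2)+G_3(\xi_1),$$
where $G_2$ is polarized. This vanishes for all arcs only if $G=0$. Hence nine arcs can be chosen so that the ten functionals are independent.

\smallskip
(ii) Let $q\neq0$ and let $h$ be a $q$-invariant of the above type. We may work modulo all $t_a^4$. If $f(0)\neq0$, we can use $SL(3)$ to achieve $f(0)=(1,0,0)$. Then we can apply exponentials of the operators $L_\varphi$, degree by degree, to achieve $f_0=1$. So $h$ is determined by its restriction $g$ to the set
$$f_0=1,\qquad f_1(0)=f_2(0)=0 .$$
The polynomial $g$ is $SL(2)$-invariant and has degree $20$ in $(f_1,f_2)$.

The infinitesimal substitution $f_0\mapsto f_0-\varepsilon f_1$, followed by $1+\varepsilon L_{f_1}$, preserves this set. Hence $g$ is killed by the derivation
$$\delta f_i=f_1(1+qE)f_i,\qquad i=1,2 .$$

On one axis, write $f_1=a_1t+a_2t^2+a_3t^3$ and $f_2=b_1t+b_2t^2+b_3t^3$. Give $a_j$ and $b_j$ the weight $j$, and let $\cE$ be the space of polynomials of weight $3$. Its parts of degree $1$, $2$, $3$ have dimensions $2$, $4$, $4$. So $\dim\cE=10$, and the line $\det\cE$ has degree $22$. This line is killed by $\delta$ and fixed by $SL(2)$.

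Since $g\in\bigwedge^9\cE$, the wedge product with $g$ is a linear functional $\chi$ on $\cE$. It is supported on the quadratic part, is $SL(2)$-invariant, and vanishes on $\delta\cE$. The invariance gives
$$\chi(a_1a_2)=\chi(b_1b_2)=0,\qquad\chi(a_2b_1)=-\chi(a_1b_2).$$
On the other hand, $\delta b_3=(1+2q)a_1b_2+(1+q)a_2b_1$. Therefore $q\,\chi(a_1b_2)=0$. We conclude that $\chi=0$, so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_two}]
Consider the algebra $A''=\mC\oplus t\,\mC[t,u]$ with $E=t\partial_t$. Its parts of a fixed bidegree in $(t,u)$ are finite dimensional. Let $X$ and $Y$ be the parts of $t$-degree $27$ of $(A'')^{\otimes30}$ and of $A''_+\otimes(A'')^{\otimes30}$, respectively. Let $Q$ be the cokernel of the map
$$\partial:Y[q]\to X[q],\qquad\varphi\otimes f\mapsto L_\varphi f .$$
We claim that multiplication by $q$ is not injective on $Q$.

Both $X$ and $Y$ are finite direct sums of spaces
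$$t^{i}\,\mC[u_j\mid i_j>0],\qquad\textstyle\sum_j i_j=27 .$$
Here $i=(i_1,\ldots,i_{30})$ for $X$, while $i=(i_0,\ldots,i_{30})$ with $i_0>0$ for $Y$. The map $\partial$ is a sum of $30$ terms. The $j$-th term multiplies by $1+qi_j$, substitutes $u_j$ for $u_0$, and replaces $i_j$ with $i_j+i_0$.

Let $\Gamma$ be the ring of symmetric polynomials in $27$ variables. We let it act on each summand by evaluation at the list in which $u_j$ is repeated $i_j$ times. Then $X$ and $Y$ are finite $\Gamma$-modules and $\partial$ is $\Gamma$-linear.

Let $\widehat\Gamma$ be the completion of $\Gamma$ at the list in which each of the numbers $1,\ldots,9$ occurs three times. After tensoring with $\widehat\Gamma$, the summand indexed by $i$ becomes
$$\bigoplus_{\tau}t^i\,\mC[[\,u_j-\tau(j)\mid i_j>0\,]],$$
where $\tau$ runs over the maps $\{j\mid i_j>0\}\to\{1,\ldots,9\}$ such that $\sum_{\tau(j)=a}i_j=3$ for each $a$. The $j$-th term of $\partial$ kills the components with $i_j>0$ and $\tau(0)\neq\tau(j)$. On the other components, it substitutes one local variable for another.

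So the completed map is the direct sum of a map between the constants and a map between the series without constant term. Identify the constant indexed by $(i,\tau)$ with $\bigotimes_jt_{\tau(j)}^{i_j}$. The first of the two maps then becomes the presentation of $\cC_q(A',30)$ in multidegree $(3,\ldots,3)$. By Lemma \ref{l_axes} and Subsection \ref{ss_par}, multiplication by $q$ is not injective on its cokernel. Hence it is not injective on $Q\otimes_\Gamma\widehat\Gamma$. Since $\widehat\Gamma$ is flat over $\Gamma$, the claim follows.

The module $Q$ is graded by the $u$-degree, with finitely generated parts over $\mC[q]$. By the claim, there is a $u$-degree $k$ in which its dimension at $q=0$ exceeds its rank.

Now let $m\geq k$ and put $t=x^m$, $u=y/x$. The algebra spanned by the monomials in $x,y$ of degree divisible by $m$ has the basis $t^iu^j$, $0\leq j\leq mi$. So it coincides with $A''$ in all $u$-degrees up to $k$. Its degree operator is $m\,t\partial_t$, which only replaces $q$ with $mq$.

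Consequently, the part of $\cC_q$ of multidegree $(27m-k,k,0,\ldots,0)$ fixed by the diagonal matrices of $W$ is smaller for an indeterminate $q$ than for $q=0$. The theorem follows from Subsections \ref{ss_par} and \ref{ss_fischer}.
\end{proof}

We have not tried to optimize the bound on $n$ in Theorem \ref{t_main}, and the last proof gives no explicit bound on $m$. It would be interesting to know the least $n$, and the least $\ell$, for which the conjecture fails for the symmetric group.

\end{document}
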